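\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak g}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gob}{\mathfrak b}
\newcommand{\goh}{\mathfrak h}
\newcommand{\gok}{\mathfrak k}
\newcommand{\gol}{\mathfrak l}
\newcommand{\gon}{\mathfrak n}
\newcommand{\calA}{\mathcal A}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\Iab}{\mathcal I_{ab}^\sigma}
\newcommand{\C}{\mathbb C}
\newcommand{\ov}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

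\begin{document}

\title[Non-spherical abelian subalgebras and a quartic form]{Non-spherical abelian subalgebras in isotropy representations and a quartic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a $\mathbb Z_2$-graded semisimple Lie algebra and let $\goa\subset\g_1$ be an abelian subalgebra stable under a Borel subgroup of $G_0$. Gandini, M\"oseneder Frajria and Papi proved that $G_0\goa$ fails to be spherical exactly when $\goa$ contains a certain canonical subalgebra. We give a short proof of this theorem, with no case analysis, and a closed formula for that subalgebra. The tools are the Killing form, a quartic form attached to the highest weight of $\g_1$, and a closed Borel orbit.
\end{abstract}
\keywords{Spherical variety, abelian subalgebra, isotropy representation, nilpotent orbit}
\subjclass[2020]{Primary 17B20; Secondary 14M27, 17B08}
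\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group with Lie algebra $\g$. A variety acted on by a connected reductive group is \emph{spherical} if a Borel subgroup has a dense orbit in it. Panyushev and R\"ohrle \cite{PR} proved that an adjoint orbit is spherical whenever it meets an abelian ideal of a Borel subalgebra.

Now let $\sigma$ be an indecomposable involution of $G$, with fixed subgroup $G_0$ and eigenspace decomposition $\g=\g_0\oplus\g_1$. Fix a Borel subgroup $B_0\subset G_0$, and write $\Iab$ for the set of $B_0$-stable abelian subalgebras of $\g$ contained in $\g_1$. For $\goa\in\Iab$ the variety $G_0\goa$ need not be spherical. As reported in \cite[Introduction]{GMP}, Panyushev determined by inspection the involutions for which this happens. They are those satisfying the following condition, where $\Phi_0$ is the root system of $\g_0$:
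\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\g_0\text{ is semisimple, and the highest weight $\theta$ of $\g_1$ satisfies}\\
\theta\notin\Phi_0\quad\text{and}\quad\|\theta\|\geq\|\alpha\|\ \text{ for all }\alpha\in\Phi_0 .
\end{gathered}
\end{equation}
Gandini, M\"oseneder Frajria and Papi \cite{GMP} reproved this result and determined all the non-spherical subalgebras. The aim of this note is a simpler proof of their theorem. We write $\Psi(U)$ for the set of weights of a subspace $U$, and we order weights by dominance.

\begin{theorem*}[{\cite[Corollary 6.3, Theorems 6.5 and 6.7]{GMP}}]\
\begin{itemize}
\item[i)] If $x\in\goa\in\Iab$, then $\ad(x)^4\g_0=0$ and $\ad(x)^5\g_1=0$. The orbit $Gx$ is spherical if and only if $G_0x$ is.
\item[ii)] There is $\goa\in\Iab$ with $G_0\goa$ non-spherical if and only if \eqref{star} holds.
\item[iii)] Assume \eqref{star}, and let $\calP=\{\gamma\in\Psi(\g_1)\mid\langle\gamma,\theta^\vee\rangle=1\}$. Exactly one antichain $\calA$ of $\calP$ is a maximal orthogonal subset of $\calP$. The weight spaces $\g_1^\gamma$, $\gamma\in\calA$, generate under $B_0$ an element $\ov\goa\in\Iab$, and for all $\goa\in\Iab$
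\[
G_0\goa\text{ is not spherical}\iff\calA\subset\Psi(\goa)\iff\ov\goa\subset\goa .
\]
\end{itemize}
\end{theorem*}

Part iii) is the main result. It is stated in \cite{GMP} in terms of affine roots, and Remark \ref{dictionary} gives the translation. Our proof also identifies the antichain: if $\rho^\vee$ is half the sum of the positive coroots of $\g_0$ orthogonal to $\theta$, then
\[
\calA=\{\gamma\in\calP\mid\gamma(\rho^\vee)=0\}.
\]

The proof in \cite{GMP} first parametrizes the $B_0$-orbits in $\goa$ by orthogonal sets of weights. It then attaches generalized Cartan matrices to these sets and examines the possible Dynkin diagrams. It also requires $\sigma$-minuscule elements of the affine Weyl group and a study of antichains in Hermitian symmetric spaces, in which types $B$ and $C$ are handled separately. We use none of these. What we do share with \cite{GMP} is Panyushev's criterion for the sphericity of a nilpotent orbit (Theorem \ref{criterion}), which reduces the problem to deciding whether $\ad(x)^4$ vanishes on $\goa$.

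We begin with i). If $\goa^\perp$ is the orthogonal of $\goa$ in $\g_1$ and $\gon_0$ is the nilradical of $\operatorname{Lie}B_0$, then bracketing with $\goa$ moves one step along the chain
\[
\g_1\longrightarrow\g_0\longrightarrow\goa^\perp\longrightarrow\gon_0\longrightarrow\goa\longrightarrow0 .
\]
This gives both bounds (Section \ref{s3}).

For ii), we show in Section \ref{s4} that $\ad(x)^4$ is detected by a single matrix coefficient, namely $q(x)=(\ad(x)^4f,f)$ with $f$ a lowest weight vector, and that it suffices to take $x$ with weights in $\calP$. If $q(x)\neq0$, then $x$ lies in an $\mathfrak{sl}(2)$-triple with semisimple element $2\theta^\vee$, and this forces \eqref{star}. Conversely, under \eqref{star} the irreducibility of $\g_1$ gives $q\neq0$.

For iii), we take in Section \ref{s5} a Borel orbit of least dimension on which $q\neq0$. Such an orbit contains a vector killed by $\rho^\vee$, and the support of that vector is all of $\calA$. The proof is assembled in Section \ref{s6}. The parametrization of the $B_0$-orbits \cite[Theorem 3.1]{GMP} is not needed, but we include a short proof of it in Subsection \ref{orbits}.

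Several ideas come from earlier work. The expansion of $\ad(x)^4$ into products of four root operators is from \cite[Proposition 2.2]{PR}, and related computations with lengths of roots appear in \cite[Section 3]{Ga}. The element $2\theta^\vee$ occurs in \cite[Theorem 5.8]{GMP}, as a consequence of the analysis of diagrams. The form $q$ is a restriction of Freudenthal's quartic, and the link between relative invariants and $\mathfrak{sl}(2)$-triples is classical for prehomogeneous spaces (see \cite{MRS}). Lemma \ref{closed} rests on the fact, due to Matsuki \cite{Ma} and Springer \cite{Sp}, that closed orbits of a symmetric subgroup on the flag variety consist of Borel subalgebras stable under the involution; we include the argument. For Borel orbits on abelian nilradicals and their relation with symmetric varieties, see also \cite{GM}.

\section{Setup}\label{s2}

\subsection{Gradings and weights}\label{weights}
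Let $\sigma$ be an automorphism of $G$ of finite order $m$. We assume it \emph{indecomposable}, that is, $\g$ has no $\sigma$-stable ideals other than $0$ and $\g$. Let $\g=\bigoplus_{i\in\mathbb Z_m}\g_i$ be the associated grading. The Killing form $(\cdot,\cdot)$ of $\g$ puts $\g_i$ and $\g_{-i}$ in duality. Write $\operatorname{Lie}B_0=\gob_0=\goh_0\oplus\gon_0$, with $\goh_0$ a Cartan subalgebra of the reductive algebra $\g_0$. Let $\Phi_i$ be the set of non-zero $\goh_0$-weights of $\g_i$, and let $\g_i^\gamma$ denote the weight spaces. We write $\lambda\leq_0\mu$ if $\mu-\lambda\in\mathbb N\Phi_0^+$, where $\Phi_0^+=\Psi(\gon_0)$. The set $\Iab$ is defined as in the Introduction.

We use the following standard facts (see \cite[Chapter 8]{Kac} and \cite[Chapter X, \S5]{He}). The centralizer of $\goh_0$ is a Cartan subalgebra of $\g$. The Killing form induces a positive definite form on the real span of the weights. For $\gamma\in\Phi_1$ the space $\g_1^\gamma$ has dimension one, and there is an $\mathfrak{sl}(2)$-triple $(e_\gamma,\gamma^\vee,f_\gamma)$ with $e_\gamma\in\g_1^\gamma$ and $f_\gamma\in\g_{-1}^{-\gamma}$. If $m=2$, then either $\g_0$ is semisimple and $\g_1$ is an irreducible $\g_0$-module, or the centre of $\g_0$ contains an element whose eigenvalues on $\g_1$ are $\pm1$.

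The \emph{support} of $x=\sum c_\gamma e_\gamma$ is $\supp(x)=\{\gamma\mid c_\gamma\neq0\}$. For $\calS\subset\Phi_1$ we set $x_\calS=\sum_{\gamma\in\calS}e_\gamma$.

\subsection{Spherical nilpotent orbits}
The following criterion is the only result on sphericity that we assume.

\begin{theorem}[Panyushev {\cite[Theorem 3.1]{Pa1}, \cite[Theorem 5.6]{Pa2}}]\label{criterion}
Let $m=2$ and let $x\in\g_1$ be nilpotent.
\begin{itemize}
\item[i)] $Gx$ is spherical if and only if $\ad(x)^4=0$.
\item[ii)] If $\ad(x)^4=0$, then $G_0x$ is spherical. If $G_0x$ is spherical, then $\ad(x)^4\g_1=0$.
\end{itemize}
\end{theorem}

\section{Heights and $B_0$-orbits in $B_0$-stable subalgebras}\label{s3}

In this section $m$ is arbitrary and $\goa\in\Iab$. For a subspace $W\subset\g$, we write $\ad(\goa)^kW$ for the span of the vectors $\ad(x_1)\cdots\ad(x_k)v$ with $x_i\in\goa$ and $v\in W$.

\subsection{Heights and weights}

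\begin{proposition}\label{chain}
We have $\ad(\goa)^3\g_{-2}\subset\goa$. In particular $\goa$ consists of nilpotent elements, and $\Psi(\goa)\subset\Phi_1$. If $m=2$, then
\[
\ad(\goa)^4\g_0=0,\qquad\ad(\goa)^4\g_1\subset\goa,\qquad\ad(\goa)^5\g_1=0 .
\]
\end{proposition}

\begin{proof}
Let $\goa^\perp=\{v\in\g_{-1}\mid(v,\goa)=0\}$. By invariance of the Killing form, $[\goa,\goa]=0$ gives $[\goa,\g_{-2}]\subset\goa^\perp$. Likewise $[\goa,\gob_0]\subset\goa$ shows that $[\goa,\goa^\perp]$ lies in the orthogonal of $\gob_0$ in $\g_0$, which is $\gon_0$. Since $[\goa,\gon_0]\subset\goa$, the first claim follows, and hence $\ad(\goa)^4\g_{-2}=0$.

Each $\g_i$ is carried into $\g_{-2}$ by a power of $\ad(\goa)$, so the elements of $\goa$ are nilpotent. Vectors of weight zero are semisimple, so $0\notin\Psi(\goa)$. If $m=2$, then $\g_{-2}=\g_0\supset[\goa,\g_1]$, which gives the last claims.
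\end{proof}

\begin{lemma}\label{pairs}
Let $\gamma,\mu\in\Psi(\goa)$.
\begin{itemize}
\item[i)] $\langle\gamma,\mu^\vee\rangle$ is a non-negative integer, and it is zero if and only if $[f_\mu,e_\gamma]=0$.
\item[ii)] If $\gamma\neq\mu$, then $(\gamma,\mu)>0$ if and only if $\gamma-\mu\in\Phi_0$. In this case $[\g_0^{\gamma-\mu},e_\mu]=\C e_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $[e_\mu,e_\gamma]=0$, the vector $e_\gamma$ is a highest weight vector for the triple $(e_\mu,\mu^\vee,f_\mu)$. This gives i), together with $[e_\mu,[f_\mu,e_\gamma]]=\langle\gamma,\mu^\vee\rangle e_\gamma$. So if $\gamma\neq\mu$ and $(\gamma,\mu)>0$, then $[f_\mu,e_\gamma]$ is a root vector of $\g_0$ carrying $e_\mu$ to a non-zero multiple of $e_\gamma$.

Suppose instead that $(\gamma,\mu)=0$ and that $0\neq u\in\g_0^{\gamma-\mu}$. As $(\gamma-\mu,\mu)<0$, we have $[u,e_\mu]\neq0$. Hence $(u,[e_\mu,f_\gamma])=([u,e_\mu],f_\gamma)\neq0$, against i).
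\end{proof}

\subsection{The $B_0$-orbits}\label{orbits}
This subsection is not used in the rest of the paper. For abelian ideals the next theorem is due to Panyushev \cite{Pa3}, and the existence part of the proof is a condensed form of his argument.

\begin{theorem}[{\cite[Theorem 3.1]{GMP}}]
Every $B_0$-orbit in $\goa$ contains $x_\calS$ for exactly one orthogonal subset $\calS\subset\Psi(\goa)$.
\end{theorem}

\begin{proof}
Let $\gamma,\gamma'\in\Psi(\goa)$ be orthogonal and let $\alpha\in\Phi_0$. Then $\gamma+\alpha$ and $\gamma'+\alpha$ are not both in $\Psi(\goa)$. Otherwise Lemma \ref{pairs} i) would give $(\alpha,\gamma)\geq0$ and $(\alpha,\gamma')\geq0$, so that $(\gamma+\alpha,\gamma'+\alpha)>0$. Then $\gamma-\gamma'\in\Phi_0$, against Lemma \ref{pairs} ii).

Refine $\leq_0$ to a total order on $\Psi(\goa)$. In a given orbit, choose $x$ so that the indicator function of $\supp(x)$ is lexicographically least. Suppose that $\supp(x)$ is not orthogonal, and let $\beta$ be its first element which is not orthogonal to an earlier one, say $\gamma$. By Lemma \ref{pairs} there is a root vector $u\in\gon_0$ with $[u,e_\gamma]=e_\beta$. By the previous paragraph, $[u,e_{\gamma'}]=0$ for all other $\gamma'\in\supp(x)$ preceding $\beta$. For a suitable $t$, the element $\exp(tu)$ therefore removes $\beta$ from the support and leaves the earlier coefficients unchanged, a contradiction. So $\calS=\supp(x)$ is orthogonal, and the torus of $B_0$ moves $x$ to $x_\calS$.

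For uniqueness, let $E(x)$ be the image of $\{u\in\gob_0\mid[u,x]=x\}$ in $\gob_0/\gon_0=\goh_0$. It depends only on the orbit $B_0x$. If $\calS$ is orthogonal, no two of its elements differ by a root, so
\[
E(x_\calS)=\{h\in\goh_0\mid\gamma(h)=1\text{ for all }\gamma\in\calS\}\neq\varnothing .
\]
Thus $B_0x_\calS=B_0x_{\calS'}$ implies that $\calS$ and $\calS'$ are orthogonal bases of the same space, with non-negative mutual scalar products. An orthogonal matrix with non-negative entries is a permutation matrix, so every element of $\calS'$ is proportional to an element of $\calS$. Both take the value $1$ on $E(x_\calS)$, whence $\calS=\calS'$.
\end{proof}

\section{The quartic form and the special subalgebra}\label{s4}

From now on $m=2$. Let $\theta\in\Phi_1$ be a highest weight of $\g_1$, that is, $[\gon_0,e_\theta]=0$. Put $e=e_\theta$ and $f=f_\theta$. Let $\g(i)$ be the $i$-eigenspace of $\ad\theta^\vee$, and set
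\[
\g_j(i)=\g_j\cap\g(i),\qquad\gol=\g_0(0),\qquad V=\g_1(1),\qquad\calP=\Psi(V).
\]
Let $L\subset G_0$ be the Levi subgroup with Lie algebra $\gol$. We define a quartic form on $V$ by
\[
q(x)=(\ad(x)^4f,f).
\]
Comparing weights, we see that
\begin{equation}\label{four}
q(x)\neq0\ \Longrightarrow\ 2\theta=\gamma_1+\gamma_2+\gamma_3+\gamma_4\ \text{ for some }\gamma_i\in\supp(x).
\end{equation}
On an abelian subspace of $V$, the form $(\ad(x_1)\cdots\ad(x_4)f,f)$ is symmetric in $x_1,\dots,x_4$. It is then the polarization of $q$, and it vanishes identically only if $q$ does.

\begin{lemma}\label{triple}
The form $q$ is a semi-invariant of $L$. If $x\in V$ and $q(x)\neq0$, then there is $y\in\g_1(-1)$ such that $(x,2\theta^\vee,y)$ is an $\mathfrak{sl}(2)$-triple.
\end{lemma}

\begin{proof}
The roots of $\gol$ are orthogonal to the highest weight $\theta$. Hence their root vectors commute with $e$ and $\theta^\vee$, and so with $f$. Thus $L$ acts on $\C e$ by a character, still denoted by $\theta$, and on $\C f$ by its inverse. It follows that $q(gx)=\theta(g)^2q(x)$ for $g\in L$.

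Let $q(x)\neq0$, and let $u\in\gol$ be orthogonal to $[x,\g_1(-1)]$. Then $[u,x]=0$, so $\theta(u)=0$ by semi-invariance. Hence $(u,\theta^\vee)=([u,e],f)=0$. This proves that $\theta^\vee\in[x,\g_1(-1)]$, and any $y\in\g_1(-1)$ with $[x,y]=2\theta^\vee$ completes the triple.
\end{proof}

\begin{proposition}\label{detect}
Let $\goa\in\Iab$ satisfy $\ad(\goa)^4\g\neq0$. Then $\g_1$ has a highest weight $\theta\in\Psi(\goa)$ such that the corresponding form $q$ is non-zero on $\goa\cap V$.
\end{proposition}

\begin{proof}
By Proposition \ref{chain}, $\ad(\goa)^4\g$ is a non-zero $B_0$-stable subspace of $\goa$. It therefore contains a highest weight vector $e=e_\theta$. Since $\dim\g_1^\theta=1$, we can write $e=Du$, where $u\in\g_1$ and
\[
D=\ad(e_{\gamma_1})\ad(e_{\gamma_2})\ad(e_{\gamma_3})\ad(e_{\gamma_4}),\qquad\gamma_i\in\Psi(\goa).
\]
The factors of $D$ commute, so $D$ is self-adjoint. From $(u,Df)=(e,f)\neq0$ we see that $Df$ is a non-zero weight vector, and it lies in $\goa$ by Proposition \ref{chain}. So $Df$ is a multiple of some $e_\mu$, where $\mu\in\Psi(\goa)$ and
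\begin{equation}\label{sum}
\theta+\mu=\gamma_1+\gamma_2+\gamma_3+\gamma_4 .
\end{equation}
Moreover $(Df_\mu,f)=(f_\mu,Df)\neq0$, so $Df_\mu\neq0$ as well.

Since any factor of $D$ may be applied first, no $e_{\gamma_i}$ commutes with $f$ or with $f_\mu$. By Lemma \ref{pairs} i), $\langle\gamma_i,\theta^\vee\rangle\geq1$ and $\langle\gamma_i,\mu^\vee\rangle\geq1$ for all $i$. Now \eqref{sum} gives $\langle\mu,\theta^\vee\rangle\geq2$ and $\langle\theta,\mu^\vee\rangle\geq2$, that is,
\[
(\theta,\mu)\geq\|\theta\|^2,\qquad(\theta,\mu)\geq\|\mu\|^2 .
\]
Therefore $\|\theta-\mu\|^2\leq0$ and $\mu=\theta$. By \eqref{sum} again, $\langle\gamma_i,\theta^\vee\rangle=1$ for all $i$. Thus the $e_{\gamma_i}$ lie in $\goa\cap V$ and $(Df,f)\neq0$, and the claim follows by polarization.
\end{proof}

Under \eqref{star} the highest weight $\theta$ is unique, and we call $\goa_p=V\oplus\C e$ the \emph{special subalgebra}, as in \cite{GMP}.

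\begin{proposition}\label{special}
Assume \eqref{star}. Then $\g_0(i)=0$ for $|i|\geq2$, and $\goa_p\in\Iab$. Moreover $q\neq0$.
\end{proposition}

\begin{proof}
Every weight $\lambda$ of $\g$ has $\|\lambda\|\leq\|\theta\|$. Hence $|\langle\lambda,\theta^\vee\rangle|\leq2$, with equality only for $\lambda=\pm\theta$. As $\theta\notin\Phi_0$, we get $\g_0(i)=0$ for $|i|\geq2$ and $\goa_p=\bigoplus_{i\geq1}\g_1(i)$. So $\goa_p$ is abelian, and it is $B_0$-stable because $\theta$ is dominant.

The module $\g_1$ is irreducible and $\gol\oplus\g_0(1)$ preserves $\C e$. Thus $\g_1(2-j)=\ad(\g_0(-1))^je$ for all $j\geq0$. In particular $\g_1(0)=[\g_0(-1),V]$, and this space is non-zero because $\g_1(-2)\neq0$. On the other hand $\ad f:\g(1)\to\g(-1)$ is bijective, so $\g_0(-1)=[V,f]$. Therefore
\[
0\neq\g_1(0)=[V,[V,f]].
\]
The Killing form is non-degenerate on $\g_1(0)$, so there are $x_1,\dots,x_4\in V$ such that $([x_1,[x_2,f]],[x_3,[x_4,f]])\neq0$. By polarization, $q\neq0$.
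\end{proof}

\section{Closed orbits and the orthogonal antichain}\label{s5}

In this section we assume \eqref{star}. Let $B_L=B_0\cap L$, let $\gob$ be its Lie algebra, and let $\gon=[\gob,\gob]$. Let $\rho^\vee\in\goh_0$ be half the sum of the positive coroots of $\gol$.

\begin{lemma}\label{closed}
Let $U\subset V$ be a subspace stable under $B_L$, or under the opposite Borel subgroup of $L$. If $q|_U\neq0$, then there is $x\in U$ with $q(x)\neq0$ and $[\rho^\vee,x]=0$.
\end{lemma}

\begin{proof}
We treat $B_L$; for the opposite subgroup the proof is the same, with $-\rho^\vee$ in place of $\rho^\vee$. Choose $x\in U$ with $q(x)\neq0$ and $\dim B_Lx$ minimal. Then $B_Lx$ is closed in $\{v\in V\mid q(v)\neq0\}$, hence in $Lx$. Let $K$ be the stabilizer of $x$ in $L$, with Lie algebra $\gok$. The set $B_LK$ is closed in $L$, so $KB_L/B_L$ is closed in $L/B_L$. Thus $K/(K\cap B_L)$ is complete, and $\gob'=\gok\cap\gob$ is a Borel subalgebra of $\gok$.

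Take the triple $(x,2\theta^\vee,y)$ of Lemma \ref{triple}, and let
\[
w=\exp(\ad x)\exp(-\ad y)\exp(\ad x).
\]
If $u\in\gol$, then $u$ has weight zero for the triple and $\ad(x)^2u\in\g_0(2)=0$. So $u=u'+u''$, where $u'$ centralizes the triple and $u''=\frac12[y,[x,u]]\in\gol$ lies in a sum of three-dimensional submodules. Then $wu=u'-u''$. Hence $w$ restricts to an automorphism of $\gol$ with $w^2=1$, which preserves $(\cdot,\cdot)$ and has fixed algebra $\gok$. In particular $\gok$ is reductive and $(\cdot,\cdot)$ is non-degenerate on it, so the orthogonal of $\gob'$ in $\gok$ is $[\gob',\gob']\subset\gon$.

For $u\in\gon$ and $v\in\gob'$ we have $(u+wu,v)=2(u,v)=0$. As $u+wu\in\gok$, it follows that $u+wu\in\gon$. Thus $w$ preserves $\gon$, and also its normalizer $\gob$.

The affine space $\rho^\vee+\gon$ consists of the elements of $\gob\cap[\gol,\gol]$ acting as the identity on $\gon/[\gon,\gon]$, so $w$ preserves it too. Therefore $r=\frac12(\rho^\vee+w\rho^\vee)$ lies in $\gok\cap(\rho^\vee+\gon)$. Since $\rho^\vee$ is regular in $\gol$, there is $g\in B_L$ with $gr=\rho^\vee$. The vector $gx$ has the required properties.
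\end{proof}

Define
\[
\calA=\{\gamma\in\calP\mid\gamma(\rho^\vee)=0\},\qquad
\ov\goa=\C e\oplus\bigoplus_{\gamma\in\calP,\ \gamma(\rho^\vee)\geq0}\g_1^\gamma .
\]

\begin{proposition}\label{antichain}\
\begin{itemize}
\item[i)] If $U$ is as in Lemma \ref{closed}, then $q|_U\neq0$ if and only if $\calA\subset\Psi(U)$.
\item[ii)] $\calA$ is the only antichain of $\calP$ which is a maximal orthogonal subset of $\calP$.
\item[iii)] $\Psi(\ov\goa)=\{\gamma\in\calP\cup\{\theta\}\mid\gamma\geq_0\mu\text{ for some }\mu\in\calA\}$. Moreover $\ov\goa\in\Iab$, and $\ov\goa$ is the smallest $B_0$-stable subspace containing $e_\mu$ for all $\mu\in\calA$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Lemma \ref{pairs} for the subalgebra $\goa_p$. If $\gamma<_0\gamma'$ in $\calP$, then $\gamma'-\gamma$ is a sum of positive roots. These roots are orthogonal to $\theta$, because $\theta$ is dominant and $(\gamma'-\gamma,\theta)=0$. Hence $\gamma(\rho^\vee)<\gamma'(\rho^\vee)$. In particular $\calA$ is an antichain, so it is orthogonal by Lemma \ref{pairs} ii).

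i) Let $x\in V$ satisfy $q(x)\neq0$ and $[\rho^\vee,x]=0$, so that $\supp(x)\subset\calA$. Such vectors exist by Proposition \ref{special} and Lemma \ref{closed}. By \eqref{four}, $\theta$ lies in the span of $\supp(x)$. No element of $\calP$ is orthogonal to $\theta$, so $\supp(x)$ is a maximal orthogonal subset of $\calP$. Therefore $\supp(x)=\calA$. Now if $\calA\subset\Psi(U)$, then $U$ contains $x$, and $q|_U\neq0$. If $q|_U\neq0$, then $U$ contains such a vector by Lemma \ref{closed}, and $\calA\subset\Psi(U)$.

ii) We have seen that $\calA$ has both properties. Let $\calS$ be another such set, and put $h=\sum_{\gamma\in\calS}\gamma^\vee$. By Lemma \ref{pairs} i), $(x_\calS,h,\sum_{\gamma\in\calS}f_\gamma)$ is an $\mathfrak{sl}(2)$-triple. By the same lemma and the maximality of $\calS$, all eigenvalues of $h$ on $V$ are positive. Hence $V\subset[x_\calS,\g]$, and comparing degrees gives $V=[x_\calS,\gol]$. So $Lx_\calS$ is dense in $V$, and $q(x_\calS)\neq0$.

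Apply i) to the subspaces generated by $x_\calS$ under $B_L$ and under its opposite. For each $\mu\in\calA$ we find $\gamma,\gamma'\in\calS$ with $\gamma\leq_0\mu\leq_0\gamma'$. As $\calS$ is an antichain, $\mu\in\calS$. Thus $\calA\subset\calS$, and equality holds by maximality.

iii) Let $\gamma\in\Psi(\ov\goa)\smallsetminus\calA$, and choose $\mu\in\calA$ with $(\gamma,\mu)>0$. The root $\gamma-\mu$ is positive: either $\gamma=\theta$ and it is positive on $\theta^\vee$, or it is a root of $\gol$ which is positive on $\rho^\vee$. So $\gamma>_0\mu$, and $e_\gamma\in[\gon_0,e_\mu]$ by Lemma \ref{pairs} ii). Conversely, if $\gamma\in\calP$ lies above an element of $\calA$, then $\gamma(\rho^\vee)\geq0$. This proves the formula for $\Psi(\ov\goa)$. The formula shows that $\ov\goa$ is a $B_0$-stable subspace of $\goa_p$, and we have just seen that the $e_\mu$ generate it.
\end{proof}

\section{Classification of the non-spherical subalgebras}\label{s6}

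Together with Proposition \ref{chain}, the next statement proves part i) of the theorem in the Introduction.

\begin{corollary}\label{spherical}
Let $\goa\in\Iab$. For $x\in\goa$, the sphericity of $Gx$ and that of $G_0x$ are both equivalent to $\ad(x)^4=0$. The variety $G_0\goa$ is spherical if and only if $\ad(\goa)^4\g=0$.
\end{corollary}

\begin{proof}
Since $\ad(x)^4\g_0=0$, the first claim follows from Theorem \ref{criterion}. The variety $G_0\goa$ is closed and irreducible, and it consists of nilpotent elements. These form finitely many $G_0$-orbits \cite{KR}, so $G_0\goa$ has a dense orbit $G_0x$ with $x\in\goa$. Then $\ad(x)^4=0$ if and only if $\ad(z)^4=0$ for all $z\in\goa$. By polarization, this means $\ad(\goa)^4\g=0$.
\end{proof}

\begin{theorem}\label{existence}
There is $\goa\in\Iab$ with $G_0\goa$ non-spherical if and only if \eqref{star} holds.
\end{theorem}

\begin{proof}
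If \eqref{star} holds, then $G_0\goa_p$ is not spherical, by Proposition \ref{special} and Corollary \ref{spherical}.

Conversely, let $G_0\goa$ be non-spherical. Proposition \ref{detect} provides a highest weight $\theta\in\Psi(\goa)$ and $x\in\goa\cap V$ with $q(x)\neq0$. Write $2\theta=\sum\gamma_i$ as in \eqref{four}. Then $2\theta=\sum(\theta-\gamma_i)$, and $\theta-\gamma_i\in\Phi_0$ by Lemma \ref{pairs} ii). So $\theta$ vanishes on the centre of $\g_0$. By Subsection \ref{weights}, $\g_0$ is semisimple and $\g_1$ is irreducible.

By Lemma \ref{triple}, $\ad(x)^{2i}$ is injective on $\g(-i)$ for $i\geq0$. Since $\ad(x)^4\g_0=0$, we get $\g_0(-i)=0$ for $i\geq2$. Thus $\langle\alpha,\theta^\vee\rangle\leq1$ for all $\alpha\in\Phi_0$, and in particular $\theta\notin\Phi_0$.

Finally, let $\beta$ be the highest root of a simple ideal of $\g_0$. This ideal acts non-trivially on $\g_1$, for otherwise it would be a proper $\sigma$-stable ideal of $\g$. Hence $(\theta,\beta)>0$, and $\langle\beta,\theta^\vee\rangle=1\leq\langle\theta,\beta^\vee\rangle$. This gives $\|\beta\|\leq\|\theta\|$, so \eqref{star} holds.
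\end{proof}

\begin{theorem}\label{main}
Assume \eqref{star} and let $\goa\in\Iab$. The following are equivalent:
\begin{itemize}
\item[i)] $G_0\goa$ is not spherical;
\item[ii)] $\calA\subset\Psi(\goa)$;
\item[iii)] $\ov\goa\subset\goa$.
\end{itemize}
\end{theorem}

\begin{proof}
The highest weight of $\g_1$ is unique. So, by Corollary \ref{spherical} and Proposition \ref{detect}, i) holds if and only if $q$ is non-zero on the $B_L$-stable subspace $\goa\cap V$. This is equivalent to ii) by Proposition \ref{antichain} i). The equivalence of ii) and iii) is Proposition \ref{antichain} iii).
\end{proof}

\begin{remark}\label{dictionary}
We check that Theorems \ref{existence} and \ref{main} are Theorems 6.5 and 6.7 of \cite{GMP}. In the notation of that paper, the affine roots are the non-zero elements $j\delta'+\lambda$ with $\lambda$ a weight of $\g_j$, where $\delta'$ is orthogonal to all roots and $k\delta=2\delta'$. The condition $\Pi_1=\{\alpha_p\}$ says that $\g_0$ is semisimple, and then $\alpha_p=\delta'-\theta$. This root is long if $\|\theta\|\geq\|\alpha\|$ for all $\alpha\in\Phi_0$, and it is non-complex if $\theta\notin\Phi_0$. So the hypothesis of \cite{GMP} is \eqref{star}.

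The set $\mathcal C^1_\sigma$ of \cite{GMP} consists of the roots $\eta=\delta'-\gamma$ for which $\alpha_p+k\delta-\eta=2\delta'+\gamma-\theta$ is a root, that is, $\theta-\gamma\in\Phi_0\cup\{0\}$. By Proposition \ref{special} and Lemma \ref{pairs} ii), this means $\gamma\in\calP\cup\{\theta\}$. Hence $\eta\mapsto-\ov\eta=\gamma$ is a bijection from $\mathcal C^1_\sigma\smallsetminus\{\alpha_p\}$ onto $\calP$, which preserves scalar products and reverses the order. By Proposition \ref{antichain} ii), it carries the maximally orthogonal antichain of \cite{GMP} to $\calA$. The subalgebra $\ov\goa$ of \cite{GMP} is the sum of the spaces $\g_1^{-\ov\xi}$, for $\xi\in\mathcal C^1_\sigma$ below an element of that antichain. By Proposition \ref{antichain} iii), it coincides with ours.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ga} J.~Gandini, \emph{Fully commutative elements and spherical nilpotent orbits}, J. Algebra \textbf{610} (2022); arXiv:2111.11273.

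\bibitem{GM} J.~Gandini, A.~Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, arXiv:1708.05523.

\bibitem{GMP} J.~Gandini, P.~M\"oseneder Frajria, P.~Papi, \emph{Spherical nilpotent orbits and abelian subalgebras in isotropy representations}, J. London Math. Soc. \textbf{95} (2017), 323--352. Statement numbers refer to arXiv:1607.03308.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KR} B.~Kostant, S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{Ma} T.~Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan \textbf{31} (1979), 331--357.

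\bibitem{MRS} I.~Muller, H.~Rubenthaler, G.~Schiffmann, \emph{Structure des espaces pr\'ehomog\`enes associ\'es \`a certaines alg\`ebres de Lie gradu\'ees}, Math. Ann. \textbf{274} (1986), 95--123.

\bibitem{Pa1} D.~Panyushev, \emph{Complexity and nilpotent orbits}, Manuscripta Math. \textbf{83} (1994), 223--237.

\bibitem{Pa2} D.~Panyushev, \emph{On spherical nilpotent orbits and beyond}, Ann. Inst. Fourier \textbf{49} (1999), 1453--1476.

\bibitem{Pa3} D.~Panyushev, \emph{On the orbits of a Borel subgroup in abelian ideals}, Transform. Groups \textbf{22} (2017), 503--524.

\bibitem{PR} D.~Panyushev, G.~R\"ohrle, \emph{Spherical orbits and abelian ideals}, Adv. Math. \textbf{159} (2001), 229--246.

\bibitem{Sp} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. \textbf{6} (1985), 525--543.

\end{thebibliography}

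\end{document}
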